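\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\DD}{\mathcal D}
\newcommand{\Def}{\mathbf{Def}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Deformations and moduli of quadruple canonical covers]
{Deformations and moduli of arbitrary quadruple canonical covers with $K^2=4p_g-8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

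\begin{abstract}
For each family of surfaces whose canonical morphism is a quadruple cover of a surface of minimal degree, we determine how far the canonical degree of a general member drops under small deformations. Bangere, Gallego, Mukherjee and Raychaudhury treated irregular Galois covers of smooth surfaces, leaving one infinite series open. We remove all three hypotheses and settle that series. A general surface of the series, of irregularity $m$, is unobstructed, has $\max\{28,2m+16\}$ moduli, and deforms to a canonical double cover exactly when $m\le5$. We give a necessary and sufficient condition for an arbitrary member to be unobstructed, and smooth obstructed examples for every $m\ge3$. A regular cover of a smooth scroll $S(a,b)$, $a\le b$, deforms to a surface with birational canonical morphism if $a\le3$. If $a\ge4$ and the cover is general, the degree drops to two and no further.
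\end{abstract}

\maketitle

\section{Introduction}

A general deformation of a hyperelliptic curve of genus at least three is canonically embedded. Canonical double covers of surfaces of minimal degree, by contrast, remain double covers when deformed \cite{Hor}. Bangere, Gallego, Mukherjee and Raychaudhury ask in \cite[Question 1.1]{BGMR} whether the degree of a canonical cover of a surface of minimal degree can ever change. This article treats degree four.

A \emph{quadruple canonical cover} will mean a projective surface $X$, with at worst canonical singularities and with $\omega_X$ ample and base point free, whose canonical morphism
\[
\varphi:X\xrightarrow{\ \pi\ }Y\hookrightarrow\PP^N
\]
has degree $4$ onto a surface $Y$ of minimal degree. Thus $K_X^2=4p_g-8$. Let $\delta(X)$ be the least $k$ such that $X$ has arbitrarily small deformations whose canonical morphism has degree $k$.

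\begin{question}\label{q}
What is $\delta(X)$?
\end{question}

The main theorems of \cite{BGMR} (Theorems 3.1, 4.1 and 4.2 there) assume that $X$ is irregular, $\pi$ is Galois and $Y$ is smooth. By \cite{GP1} there are then four types, called $(1)_m$, $(1')_m$, $(2)_m$ and $(3)_m$. It is shown in \cite{BGMR} that $\delta\ge2$ for all of them. Leaving aside type $(2)_m$ with $m\ge3$, it is also shown that $X$ is unobstructed, and that $\delta=2$ except for type $(3)_1$. Whether surfaces of type $(2)_m$, $m\ge3$, are unobstructed, and whether they deform to canonical double covers, is left open in \cite[Question 4.8]{BGMR}. That paper also announces that the degree can drop for regular Galois covers; we know of no published account of this.

We answer Question~\ref{q} for the general member of every family, with none of the three hypotheses. Outside two series, the answer holds for every member.

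\subsection{Classification of quadruple canonical covers}
The Galois covers were classified by Gallego and Purnaprajna \cite{GP1,GP2}. In general, the equations turn out to be those of Catanese's natural deformations of simple bidouble covers \cite{Cat}. Below, $\FF_e$ has minimal section $C_0$ and fibre $f$, and is embedded by $|C_0+mf|$, $m>e$, as the scroll $S(m-e,m)$.

\begin{theorem}\label{class}
Every quadruple canonical cover is defined over $Y$ by equations
\begin{equation}\label{eqs}
z_1^2=a_1+b_1z_2,\qquad z_2^2=a_2+b_2z_1,
\end{equation}
where $z_i$ is the fibre coordinate of $L_i$, $a_i\in H^0(2L_i)$, $b_1\in H^0(2L_1-L_2)$, $b_2\in H^0(2L_2-L_1)$, and $(Y,L_1,L_2)$ is in the following list.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|c|c|c}
\hline
Type & $Y$ & $L_1$ & $L_2$ & $p_g$ & $q$\\ \hline\hline
$(P)$ & $\PP^2$ & $\OO(2)$ & $\OO(2)$ & $3$ & $0$\\
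$(Q)$ & $\PP(1,1,2)$ & $\OO(3)$ & $\OO(3)$ & $4$ & $0$\\
$(0)_{e,m}$, $e\le2$ & $\FF_e$ & $C_0+(m+1)f$ & $2C_0+(e+1)f$ & $2m-e+2$ & $0$\\
$(1^+)_m$ & $\FF_0$ & $C_0+(m+2)f$ & $2C_0$ & $2m+2$ & $1$\\
$(2)_m$, $m\ge2$ & $\FF_0$ & $(m+1)f$ & $3C_0+f$ & $2m+2$ & $m$\\
$(3)_m$ & $\FF_0$ & $(m+2)f$ & $3C_0$ & $2m+2$ & $m+3$\\ \hline
\end{tabular}
\end{center}
Each type is a nonempty irreducible family whose general member is smooth.
\end{theorem}

Types $(2)_m$ and $(3)_m$ are those of \cite{BGMR}. Type $(1^+)_m$ contains $(1)_m$, where $a_1=0$, and $(1')_m$, where $b_1=0$. The self-duality of $\pi_*\OO_X$ from which the proof starts is known; see \cite[\S1]{DG}, where the possible summands are also listed for smooth $Y$ when the cover is abelian, or regular with $\pi_*\OO_X$ split.

\subsection{Statements of the main results}

\begin{theorem}\label{main}
Let $X$ be a quadruple canonical cover. Then $\delta(X)$ is given by the table below. Where the last column has an entry, the general surface of that type is unobstructed, and the entry is the dimension of its moduli component.
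\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|l|c}
\hline
Type of $X$ & $\delta(X)$ & Valid for & Dimension\\ \hline\hline
$(P)$, $(Q)$ & $4$ & all $X$ & \\
$(0)_{e,m}$, $m\le e+3$ & $1$ & all $X$ & \\
$(0)_{e,m}$, $m\ge e+4$ & $2$ & general $X$; $\delta\le2$ for all $X$ & $4p_g+12$\\
$(1^+)_m$ & $2$ & all $X$ & $8m+20$\\
$(2)_m$, $m\le5$ & $2$ & all $X$ & $28$\\
$(2)_m$, $m\ge6$ & $4$ & all unobstructed $X$ & $2m+16$\\
$(3)_1$ & $4$ & all $X$ & $6$\\
$(3)_m$, $m\ge2$ & $2$ & all $X$ & $3m+3$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Theorem~\ref{two} answers both parts of \cite[Question 4.8]{BGMR}. It shows that a surface of type $(2)_m$ is unobstructed if and only if an explicit $(7m-14)\times(5m-2)$ matrix has maximal rank. For each $m\ge3$ it also gives smooth obstructed surfaces with $\delta=2$, so the restriction in the sixth row cannot be removed.

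\begin{corollary}\label{cor}
The irreducible moduli components whose general member is a quadruple canonical cover are exactly the closures of the families $(P)$, $(Q)$, $(3)_1$ and $(2)_m$ with $m\ge6$.
\end{corollary}

The entries for $(2)_2$, $(3)_m$ and the Galois members of $(1^+)_m$ are in \cite{BGMR}. We also claim no novelty for regular surfaces with $p_g\le4$. Type $(Q)$ is Oliverio's family \cite{Ol}, and the families of dimensions $30$ and $32$ that occur in \S\ref{pencil} for $p_g=4$ should be compared with Murakami's strata \cite{Mu}.

\subsection{Brief sketch of the arguments}
Duality gives a nondegenerate quadratic form on a rank two subquotient of $\pi_*\OO_X$. Its two isotropic lines are the $z_i$ of \eqref{eqs}. Once all covers are known, the degree must drop whenever $X$ moves in a larger family. When $\pi$ factors through a double cover we follow \cite{BGMR} in studying that double cover. We then push its deformation complex down to $\PP^1$, where the question becomes the splitting type of a rank two bundle. The birational deformations come from a pencil of plane quartics if $e\le1$, and from moving the singular point of a weighted complete intersection if $e=2$.

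\subsection{Organization of this article}
Section~\ref{s2} contains the classification and the deformation theory we need. Sections~\ref{s3} and~\ref{s4} deal with irregular and regular covers respectively.

\medskip
\begin{center}\textit{Notations and conventions.}\end{center}
\begin{enumerate}
\item The ground field is $\mathbb C$. We write $H$ for the hyperplane class of $Y$ and $d=p_g-2$ for its degree. On a smooth scroll, $d=2m-e$.
\item The homogeneous coordinates on $\FF_e$ are $u,v$ of class $f$, $x$ of class $C_0$, and $y$ of class $C_0+ef$.
\item $\Def_X$ is the Kuranishi space of $X$, with tangent space $T^1_X=\mathrm{Ext}^1(\Omega_X,\OO_X)$. Near $[X]$, the moduli space is the quotient of $\Def_X$ by the finite group $\Aut X$.
\item $\Def_\varphi$ is the space of deformations of $\varphi$ with fixed target. Its members need not be canonical morphisms.
\end{enumerate}

\section{Results on quadruple covers and double covers}\label{s2}

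\subsection{The equations of a quadruple canonical cover}

\begin{proof}[Proof of Theorem~\ref{class}]
The surface $Y$ is a plane, a Veronese surface, a smooth scroll, or a cone over a rational normal curve. In each case its smooth locus $Y^0$ is simply connected.

\smallskip\noindent\underline{Step 1: the equations.}
The algebra $\mathcal A=\pi_*\OO_X|_{Y^0}$ is locally free of rank $4$. Since $\omega_X=\pi^*\OO(H)$, duality gives a map $\tau:\mathcal A\to\OO(K_Y-H)$ such that the pairing $\tau(\alpha\beta)$ on $\mathcal A$ is perfect. As $H^0(K_Y-H)=0$, we have $\tau(1)=0$. Thus $\OO\subset\OO^\perp=\ker\tau$, and $\OO^\perp/\OO$ is a rank two bundle with a nondegenerate quadratic form. Its isotropic lines form an \'etale double cover of $Y^0$, which must be trivial. So
\[
\OO^\perp/\OO=\OO(-L_1)\oplus\OO(-L_2),\qquad L_1+L_2=H-K_Y,
\]
with isotropic summands. Lift them to the trace zero part of $\OO^\perp$, and let $z_1,z_2$ be local generators. Then $\tau(z_1z_2)$ vanishes nowhere, so $1,z_1,z_2,z_1z_2$ is a basis of $\mathcal A$. Also $\tau(z_i^2)=0$, so $z_i^2$ is a combination of $1,z_1,z_2$. Completing the squares gives \eqref{eqs}. The resulting $z_i$ are unique up to order and constant factors. Since $H^0(\omega_X)=H^0(H)$, we also have
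\begin{equation}\label{complete}
H^0(H-L_1)=H^0(H-L_2)=0.
\end{equation}

\smallskip\noindent\underline{Step 2: $Y\cong\PP^2$.}
If $H=\OO(k)$, then $\deg L_1+\deg L_2=k+3$, and $\deg L_i\ge k+1$ by \eqref{complete}. So $k=1$ and $X$ is of type $(P)$.

\smallskip\noindent\underline{Step 3: cones.}
Let $Y=\PP(1,1,d)$, $d\ge2$, with coordinates $u,v,y$. Then $H=\OO(d)$ and $H-K_Y=\OO(2d+2)$, so \eqref{complete} forces $L_1=L_2=\OO(d+1)$. Being normal, $X$ is the complete intersection \eqref{eqs} in $\PP(1,1,d,d+1,d+1)$.

Setting $y=1$ gives a surface $\widetilde X\subset\mathbb A^4$ whose quotient by the scalar action of the $d$-th roots of unity is open in $X$. The equations of $\widetilde X$ have no linear terms, and they have no constant terms unless $d=2$. If the origin were on $\widetilde X$, it would thus have embedding dimension $4$. But $\widetilde X$ is a complete intersection, \'etale over $X$ away from the origin. It is therefore normal with canonical singularities \cite[Proposition 5.20]{KM}, and these are hypersurface singularities. Hence $0\notin\widetilde X$ and $d=2$. So $X$ is of type $(Q)$, and it lies in the smooth locus of $\PP(1,1,2,3,3)$.

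\smallskip\noindent\underline{Step 4: smooth scrolls.}
Write $L_i=\alpha_iC_0+\beta_if$ with $\alpha_1<\alpha_2$. Then $\alpha_1+\alpha_2=3$ and $\beta_1+\beta_2=m+e+2$. If $\alpha_1<0$, then $a_1=b_1=0$ and $X$ is not reduced. So $\alpha_1\in\{0,1\}$, and \eqref{complete} gives $\beta_1\ge m+1$, that is, $\beta_2\le e+1$.

If $x^2$ divided both $a_2$ and $b_2$, then $z_2/x$ would be integral over $\mathcal A$, contradicting normality. A section of $\alpha C_0+\beta f$ that is not divisible by $x^2$ exists only if $\beta\ge(\alpha-1)e$. Applying this to $a_2$, or to $b_2$ together with $\beta_1\ge\alpha_1e$, we get
\[
(2\alpha_2-1)e\le2\beta_2\le2e+2.
\]
If $\alpha_2=3$, then $e=0$ and $\beta_2\in\{0,1\}$. If $\alpha_2=2$, then either $\beta_2=e+1$ and $e\le2$, or $e=\beta_2=0$. These are the last four rows of the list, since $(2)_1$ becomes $(1^+)_1$ on exchanging the rulings.

\smallskip\noindent\underline{Step 5: existence.}
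In each row, the coefficients for which \eqref{eqs} has at worst canonical singularities form an open subset of a vector space. By adjunction and \eqref{complete} they define quadruple canonical covers, with $q=h^1(-L_1)+h^1(-L_2)$. Bertini's theorem gives smooth examples with $b_1=b_2=0$. For $e=2$ one uses here that the general member of $|2L_2|$ is the disjoint union of $C_0$ and a smooth curve in $|3C_0+6f|$.
\end{proof}

\subsection{The quadruple loci}

\begin{lemma}\label{small}
Let $X$ be a quadruple canonical cover.
\begin{enumerate}
\item The canonical map of a small deformation $X'$ of $X$ is a finite morphism of degree at most $4$. Equality holds if and only if $X'$ is a quadruple canonical cover.
\item If $\delta\le k$ for the general surface of the same type as $X$, then $\delta(X)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $X'$ has canonical singularities and the same $p_g$, $q$ and $K^2$ as $X$. So canonical sections extend, and $\omega_{X'}$ is ample and base point free. The canonical image has degree at least $d$, while $K^2=4d$. This proves (1). The inequality $\delta(X)\le k$ says that $[X]$ is in the closure of the set of surfaces with a canonical morphism of degree at most $k$. So (2) follows from the irreducibility of each type.
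\end{proof}

\begin{lemma}\label{count}
The families $(0)_{e,m}$, $(1^+)_m$ and $(2)_m$ have respectively
\[
4d+18+\epsilon,\qquad 8m+17,\qquad 2m+16
\]
moduli. Here $\epsilon=h^0(3C_0+(2e+1-m)f)$ vanishes except in the following cases:
\[
\begin{array}{c|cccccc}
(e,m)&(0,1)&(1,2)&(1,3)&(2,3)&(2,4)&(2,5)\\ \hline
d&2&3&5&4&6&8\\
\epsilon&4&3&1&4&2&1
\end{array}
\]
\end{lemma}

\begin{proof}
By Step 1 above, $X$ determines \eqref{eqs} up to $\Aut Y$, rescaling of the $z_i$ and finitely many choices. Stabilizers are finite because $\Aut X$ is. In the three cases, the spaces containing $(a_1,a_2,b_1,b_2)$ have dimensions
\[
(3d+9,\ 9+\dim\Aut Y,\ d+2,\ \epsilon),\qquad(6m+15,\ 5,\ 2m+5,\ 0),\qquad(2m+3,\ 21,\ 0,\ 0).
\]
Add these and subtract $2+\dim\Aut Y$.
\end{proof}

The last two counts differ from those listed without proof in \cite[Remark 4.9]{BGMR}, which we do not use.

\subsection{Deformations of double covers}
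Let $W$ be a smooth projective surface and let $p:X\to W$ be a normal double cover $z^2=s$, with $s\in H^0(L^{\otimes2})$. Let
\[
0\to\OO_W\to\DD_L\to T_W\to0
\]
be the Atiyah sequence of first order differential operators on $L$. These operators act on $L^{\otimes2}$ by the Leibniz rule. Put
\[
\KK(W,s)=[\,\DD_L\to L^{\otimes2}\,],\qquad D\mapsto Ds,
\]
in degrees $0$ and $1$. The deformations of the triple $(W,L,s)$ have tangent space $\HH^1(\KK(W,s))$ and obstructions in $\HH^2(\KK(W,s))$. The next statement is standard when $X$ is smooth (compare \cite[\S4]{Pa}).

\begin{proposition}\label{double}
There is an isomorphism in the derived category
\begin{equation}\label{split}
p_*R\mathcal Hom(\Omega_X,\OO_X)\cong\KK(W,s)\oplus(T_W\otimes L^{-1}).
\end{equation}
Suppose that $X$ is a quadruple canonical cover, $p_g(W)=0$ and $H^1(T_W\otimes L^{-1})=0$. Then:
\begin{enumerate}
\item $\Def_X$ is the deformation space of $(W,L,s)$, and every small deformation of $X$ has canonical degree $2$ or $4$.
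\item If also $H^1(L^{\otimes2})=H^2(L^{\otimes2})=H^2(T_W)=0$, then $\Def_X$ is smooth of dimension $\chi(L^{\otimes2})-\chi(\OO_W)-\chi(T_W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbb L$ be the total space of $L$. Then $R\mathcal Hom(\Omega_X,\OO_X)=[T_{\mathbb L}|_X\to p^*L^{\otimes2}]$, where the map applies a vector field to $z^2-s$. Push this forward and decompose it under $z\mapsto-z$. In local coordinates $w_i$ on $W$, the invariant vector fields are generated by the $\partial_{w_i}$ and $z\partial_z$, and they give $\KK(W,s)$. The anti-invariant ones are generated by $\partial_z$ and the $z\partial_{w_i}$. The subsheaf generated by $\partial_z$ maps isomorphically onto the anti-invariant part of the target, and the quotient by it is $T_W\otimes L^{-1}$. This proves \eqref{split}.

Under the further hypotheses, the involution acts trivially on $T^1_X$, hence on the base of the universal deformation. It therefore extends, uniquely, to every deformation of $X$. The eigensheaves of the extension give a deformation of $(W,L,s)$. Since $p_g(W)=0$, the canonical morphism factors through the deformed double cover. So (1) follows from Lemma~\ref{small}. In (2) we have $\HH^2(\KK)=\HH^3(\KK)=0$ and $\HH^0(\KK)\subset H^0(T_X)=0$, so $\Def_X$ is smooth of dimension $-\chi(\KK)$.
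\end{proof}

\section{Deformations and moduli of irregular covers}\label{s3}

Surfaces of type $(3)_m$ are products of curves. For the other two irregular types we prove the following.

\begin{theorem}\label{one}
If $X$ is of type $(1^+)_m$, then $\Def_X$ and $\Def_\varphi$ are smooth, $\dim\Def_X=8m+20$, and $\delta(X)=2$.
\end{theorem}

For $X$ of type $(2)_m$ we have $b_1=b_2=0$. Write $s=a_2$, a form of degree $2$ in $u,v$ and degree $6$ in $x,y$. Let $S$ be the space of sextics in $x,y$, on which $\sltwo=\langle x\partial_x-y\partial_y,\ y\partial_x,\ x\partial_y\rangle$ acts. On the line with coordinates $u,v$, consider the complex in degrees $0$ and $1$
\[
\JJ=[\,\OO(1)^{\oplus2}\oplus(\sltwo\otimes\OO)\to S\otimes\OO(2)\,],\qquad
(\ell_1,\ell_2,\xi)\mapsto\ell_1\partial_us+\ell_2\partial_vs+\xi s.
\]
Twisting by $\OO(-m-1)$ and taking $H^1$ gives a linear map
\[
\mu_s:H^1(\OO(-m))^{\oplus2}\oplus\bigl(\sltwo\otimes H^1(\OO(-m-1))\bigr)\longrightarrow S\otimes H^1(\OO(1-m))
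\]
from a space of dimension $5m-2$ to one of dimension $7m-14$.

\begin{theorem}\label{two}
Let $X$ be of type $(2)_m$, $m\ge2$.
\begin{enumerate}
\item Exactly one irreducible moduli component $\mathcal M_m$ contains all surfaces of type $(2)_m$. Its dimension is $\max\{28,2m+16\}$.
\item The following are equivalent: $\Def_X$ is smooth; $\Def_\varphi$ is smooth; $\mu_s$ has maximal rank. They hold for general $X$.
\item If $m\le5$, then $\delta(X)=2$. The general member of $\mathcal M_m$ is a canonical double cover of a smooth ruled surface over a curve of genus $m$.
\item If $m\ge6$ and $X$ is unobstructed, then every small deformation of $X$ is of type $(2)_m$. For these $m$, the component $\mathcal M_m$ is unirational.
\item The general member of every irreducible component of $\Def_\varphi$ has degree two onto a smooth ruled surface over a curve of genus $m$.
\item For each $m\ge3$ there is a smooth obstructed $X$ with $\delta(X)=2$. If $m\ge6$, it lies on at least two moduli components.
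\end{enumerate}
\end{theorem}

Statements (4) and (5) are compatible because the morphisms in (5) may be given by a twist of the canonical bundle by an element of $\mathrm{Pic}^0$.

\subsection{The double cover of a ruled surface}
In type $(1^+)_m$ let $C$ be the curve $z_2^2=a_2(x,y)$, and in type $(2)_m$ let it be $z_1^2=a_1(u,v)$. It is smooth because $X$ is normal, and it has genus $q$. Let $h:C\to\PP^1$ be the double cover and let $A=h^*\OO(1)$. The other equation in \eqref{eqs} presents $X$ as a double cover
\[
p:X\to W=C\times\PP^1,\qquad L=A\boxtimes\OO(k),
\]
with $k=m+2$ and $k=3$ respectively. The bundle $T_W\otimes L^{-1}$ is a sum of two line bundles that are negative on both factors. So $H^1(T_W\otimes L^{-1})=0$, and Proposition~\ref{double} applies. Every small deformation of $X$ is therefore a double cover $p':X'\to W'$, given by some $(L',s')$, of a ruled surface $W'\to C'$. For Galois covers, the factorization in the next lemma is due to \cite{BGMR}.

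\begin{lemma}\label{phi}
In types $(1^+)_m$ and $(2)_m$, the map $\Def_\varphi\to\Def_X$ is smooth. The small deformations of $\varphi$ are the composites of $p'$ with the morphisms given by $|\omega_{W'}\otimes L'\otimes\eta|$, for $\eta\in\mathrm{Pic}^0(W')$ near the origin.
\end{lemma}

\begin{proof}
Let $\mathcal X\to\mathcal W$ be an infinitesimal deformation of $p$. An extension of $\omega_X$ to $\mathcal X$ differs from the relative dualizing sheaf by an extension of $\OO_X$. The relative dualizing sheaf is pulled back from $\mathcal W$. So is every extension of $\OO_X$, because $H^1(L^{-1})=0$. Thus each extension of $\omega_X$ is the pullback of an extension of $\omega_W\otimes L$. All its sections come from $\mathcal W$, because $H^0(\omega_W)=0$. Finally, line bundles on $\mathcal W$ and these sections lift to any thickening, because $H^2(\OO_W)=H^1(\omega_W\otimes L)=0$.
\end{proof}

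\begin{proof}[Proof of Theorem~\ref{one}]
Proposition~\ref{double}(2) applies, with $\chi(L^{\otimes2})=4(2m+5)$ and $\chi(\OO_W)=\chi(T_W)=0$. So $\Def_X$ is smooth of dimension $8m+20$, and $\Def_\varphi$ is smooth by Lemma~\ref{phi}. By Theorem~\ref{class} and Lemma~\ref{count}, the quadruple canonical covers with these invariants have only $8m+17$ moduli. Hence $\delta(X)=2$.
\end{proof}

\subsection{Tangent and obstruction spaces for type $(2)_m$}

\begin{proposition}\label{tangent}
For every $X$ of type $(2)_m$, the obstructions to deforming $X$ lie in $\coker\mu_s$, and
\[
\dim T^1_X=2m+16+\dim\ker\mu_s=28+\dim\coker\mu_s.
\]
\end{proposition}

\begin{proof}
The terms of $\KK(W,s)$ have no higher direct images on $C$. The direct image of this complex is
\[
\KK_C=[\,\DD_A\oplus(\sltwo\otimes\OO_C)\to S\otimes A^{\otimes2}\,].
\]
On $\PP^1$ we have $\DD_{\OO(1)}=\OO(1)\partial_u\oplus\OO(1)\partial_v$. The natural map $\DD_A\to h^*\DD_{\OO(1)}$ is the identity on $\OO_C$ and induces $dh$ on $T_C$. Since the coefficients of $s$ are pulled back by $h$, we get an exact sequence of complexes
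\[
0\to\KK_C\to h^*\JJ\to R\to0,
\]
where $R=h^*T_{\PP^1}/T_C$ is placed in degree $0$. The sheaf $R$ has length $2m+2$, and the hyperelliptic involution acts trivially on it. As $h_*\OO_C=\OO\oplus\OO(-m-1)$, the decomposition into eigensheaves reads
\[
h_*\KK_C=\JJ'\oplus\JJ(-m-1),\qquad\JJ'=\ker(\JJ\to h_*R).
\]
We have $\HH^0(\JJ')\subset H^0(T_X)=0$. Also $\HH^2(\JJ')=0$, since it is a quotient of $H^1(S\otimes\OO(2))$. Therefore
\[
\dim\HH^1(\JJ')=-\chi(\JJ')=21-7+(2m+2)=2m+16.
\]
The terms of $\JJ(-m-1)$ have no sections, so its $\HH^1$ and $\HH^2$ are $\ker\mu_s$ and $\coker\mu_s$. Now apply Proposition~\ref{double}(1), and note that $\dim\ker\mu_s-\dim\coker\mu_s=12-2m$.
\end{proof}

\begin{proposition}\label{rank}
For general $s$, the map $\mu_s$ has maximal rank. If moreover $m\le5$, then $\ker\mu_s$ contains an element whose component in $\sltwo\otimes H^1(\OO(-m-1))$ does not lie in $\mathfrak b\otimes H^1(\OO(-m-1))$ for any Borel subalgebra $\mathfrak b$.
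\end{proposition}

\begin{proof}
Maximal rank is an open condition on $s$. Where it holds, the kernels form a vector bundle, so the second property is open too, the variety of Borel subalgebras being complete. It therefore suffices to treat
\[
s=(u^2+v^2)x^6+uv(x^4y^2+x^2y^4)+(u^2-v^2)y^6.
\]
Put $S^+=\langle x^6,x^4y^2,x^2y^4,y^6\rangle$ and $S^-=\langle x^5y,x^3y^3,xy^5\rangle$. The forms $\partial_us$, $\partial_vs$ and $\frac12(x\partial_x-y\partial_y)s$ take values in $S^+$. The forms $\frac12y\partial_xs$ and $\frac12x\partial_ys$ take values in $S^-$. Their coefficients are the rows of
\[
\begin{pmatrix}2u&v&v&2u\\2v&u&u&-2v\\3(u^2+v^2)&uv&-uv&-3(u^2-v^2)\end{pmatrix},
\qquad
\begin{pmatrix}3(u^2+v^2)&2uv&uv\\uv&2uv&3(u^2-v^2)\end{pmatrix}.
\]
Both matrices have full rank at every point of $\PP^1$. This is immediate where $uv=0$. Suppose $uv\ne0$. In the first matrix, the first two rows are independent and have equal middle entries, while the third has unequal middle entries. In the second matrix, proportional rows would be equal, forcing $u^2+v^2=u^2-v^2$.

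So the differential of $\JJ$ is injective, and its cokernel is the sum of two line bundles, of degrees $8-2=6$ and $6-0=6$. Hence
\[
\ker\mu_s\cong H^0(\OO(5-m))^{\oplus2},\qquad\coker\mu_s\cong H^1(\OO(5-m))^{\oplus2},
\]
and one of the two is zero.

Now let $m\le5$ and put $\mathfrak n=\langle y\partial_x,x\partial_y\rangle$. The summand of $\ker\mu_s$ belonging to $S^-$ is a subspace $U\subset\mathfrak n\otimes H^1(\OO(-m-1))$ of dimension $6-m$. For $0\ne\xi\in\mathfrak n$, let $Q_\xi$ be the cokernel of $\xi s:\OO\to S^-\otimes\OO(2)$. Then
\[
U\cap\bigl(\xi\otimes H^1(\OO(-m-1))\bigr)\cong H^0(Q_\xi(-m-1)).
\]
The bundle $Q_\xi$ is a quotient of $\OO(2)^{\oplus3}$ of rank $2$ and degree $6$, so it is $\OO(3)^{\oplus2}$ or $\OO(2)\oplus\OO(4)$. The intersection thus has dimension at most $\max\{0,4-m\}$. As $[\xi]$ varies in $\PP^1$, these intersections cannot cover $U$. So $U$ contains a tensor of rank two. It has the required property, since no Borel subalgebra contains $\mathfrak n$.
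\end{proof}

\subsection{Description of the moduli components for type $(2)_m$}

\begin{proof}[Proof of Theorem~\ref{two}]
(1) and (2). If $\mu_s$ is surjective, the obstruction space is zero. If $\mu_s$ is injective, then $\dim T^1_X=2m+16\le\dim\Def_X$ by Proposition~\ref{tangent} and Lemma~\ref{count}. In either case $\Def_X$ is smooth of dimension $\max\{28,2m+16\}$. By Proposition~\ref{rank} this applies to the general member of the irreducible family $(2)_m$, and (1) follows.

Conversely, suppose $\Def_X$ is smooth. Then $\mathcal M_m$ is the only component through $[X]$, so $\dim T^1_X=\max\{28,2m+16\}$. By Proposition~\ref{tangent}, $\mu_s$ has maximal rank. The equivalence with smoothness of $\Def_\varphi$ follows from Lemma~\ref{phi}.

\smallskip
(3). By Theorem~\ref{class}, every quadruple canonical cover with $p_g=2m+2$ and $q=m$ is of type $(2)_m$. These have $2m+16<28$ moduli. So $\delta(X)=2$ by (1) and Proposition~\ref{double}(1).

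To describe the image, let $V$ be the direct image on $C'$ of $\omega_{W'/C'}\otimes L'$. It is a deformation of $A^{\oplus2}$, hence semistable of slope $2$. For $\eta\in\mathrm{Pic}^0(C')$, the bundle $\omega_{W'}\otimes L'\otimes\eta$ is very ample provided $H^1(V\otimes\eta\otimes\omega_{C'}(-P-Q))=0$ for all $P,Q$. By duality this condition reads
\begin{equation}\label{va}
\mathrm{Hom}(V\otimes\eta,\OO_{C'}(P+Q))=0\qquad\text{for all }P,Q\in C'.
\end{equation}
It holds when $V$ is stable. As stability is open, we need only one deformation with $V$ stable.

Take $X$ general. Choose a disc in $\Def_X$, with parameter $t$, tangent to the element given by Proposition~\ref{rank}. Let
\[
\kappa\in H^1(T_W)=H^1(T_C)\oplus\bigl(\sltwo\otimes H^1(\OO_C)\bigr)
\]
be the resulting Kodaira--Spencer class; here $H^1(\OO_C)=H^1(\OO_{\PP^1}(-m-1))$. Suppose that no $V_t$ is stable. By properness of the Quot scheme, after a base change $t=\sigma^r$ there is a family of line subsheaves of degree $2$ of the $V_t$. Any such subsheaf of $A^{\oplus2}$ is a constant subbundle. So some curve $C\times\{x_0\}\subset W$ extends to the family.

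Modulo $\sigma^r$ the family of ruled surfaces is trivial, and the extended curve has the form $C\times\{x(\sigma)\}$. Change the trivialization by an element of $\mathrm{SL}_2(\mathbb C[[\sigma]])$ congruent to $1$ modulo $\sigma$, so that $x(\sigma)=x_0$. The class of the family at order $\sigma^r$ is still $\kappa$. The obstruction to extending the curve modulo $\sigma^{r+1}$ is the image of $\kappa$ in $T_{x_0}\PP^1\otimes H^1(\OO_C)$. It must vanish. So the second component of $\kappa$ lies in $\mathfrak b\otimes H^1(\OO_C)$, where $\mathfrak b$ is the stabilizer of $x_0$. This contradicts the choice of the disc.

\smallskip
(4). In the space of coefficients of \eqref{eqs}, take a slice transversal to the orbit corresponding to $X$. It has dimension $2m+16$, and it maps with finite fibres to the smooth germ $\Def_X$ of the same dimension. The map is therefore open. In particular $\mathcal M_m$ is dominated by the space of coefficients.

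\smallskip
(5). If $m=2$, then $\mu_s$ has zero target, so $\Def_\varphi$ is smooth. The claim then follows from (3) and the openness of very ampleness. Let $m\ge3$ and fix any small deformation $X'$. If \eqref{va} fails, then $\OO(P+Q)\otimes\eta^{-1}$ is a Jordan--H\"older factor of $V$. This confines $\eta$ to a subset of dimension at most $2$ of $\mathrm{Pic}^0(C')$, which has dimension $m$. Now use Lemma~\ref{phi}.

\smallskip
(6). Take $s=g_0x^6+g_1y^6$, where $g_0,g_1$ are quadratic forms in $u,v$ and $g_0g_1a_1$ is squarefree. The branch curve in $W$ is smooth, so $X$ is smooth. The image of the differential of $\JJ$ involves only $x^6$, $x^5y$, $xy^5$ and $y^6$. Hence, for $m\ge3$,
\[
\operatorname{rank}\mu_s\le4(m-2)<\min\{5m-2,\ 7m-14\},
\]
and $X$ is obstructed by (2).

Deform $C$ to a non-hyperelliptic curve $C'$, and the divisors of $h^*g_i$ to divisors $\Delta_i$ on $C'$, with equations $g_i'$. Roots of line bundles extend along deformations. So $A$ and $\OO_C$ extend to $A'$ and $\eta$ with $A'^{\otimes2}=\OO(\Delta_0)$ and $\eta^{\otimes6}=\OO(\Delta_1-\Delta_0)$. On $W'=\PP(\OO\oplus\eta)$, take the tautological sections $x$ of $\OO(1)$ and $y$ of $\OO(1)\otimes\eta^{-1}$. Then $g_0'x^6+g_1'y^6$ is a section of $(\OO(3)\otimes A')^{\otimes2}$, and it defines a deformation $X'$ of $X$. The Albanese image of $X'$ is $C'$, so $X'$ is not of type $(2)_m$. Thus $\delta(X)=2$. For $m\ge6$, the base curve is hyperelliptic for all points of $\mathcal M_m$ near $[X]$, because this is a closed condition that holds on a dense subset. So $[X']\notin\mathcal M_m$.
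\end{proof}

\section{Deformations and moduli of regular covers}\label{s4}

\begin{theorem}\label{reg}
Let $X$ be a regular quadruple canonical cover.
\begin{enumerate}
\item If $X$ is of type $(P)$ or $(Q)$, then every small deformation of $X$ has the same type.
\item If $X$ is of type $(0)_{e,m}$ with $m\le e+3$, then $\delta(X)=1$.
\item If $X$ is of type $(0)_{e,m}$ with $m\ge e+4$, then $\delta(X)\le2$. If $X$ is general, then $\Def_X$ is smooth of dimension $4d+20$, all its members are double covers of rational surfaces, and $\delta(X)=2$.
\end{enumerate}
\end{theorem}

\subsection{Type $(0)_{e,m}$ with $e\le1$ and $m\le e+3$}\label{pencil}

\begin{proposition}\label{r1}
In this range, a general $X$ has $\delta(X)=1$.
\end{proposition}

\begin{proof}
We may assume that $X$ is smooth and $b_1\ne0$. The ruling of $Y$ induces $g:X\to\PP^1$. Eliminating $z_2$ from \eqref{eqs} shows that a general fibre $F$ is a smooth plane quartic.

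The deformations of $g$ with fixed target have as tangent and obstruction spaces $\HH^1$ and $\HH^2$ of the complex $[T_X\to g^*T_{\PP^1}]$. Its $\HH^0$ vanishes. So does its $\HH^3$, because $H^2(T_X)\to H^2(g^*T_{\PP^1})$ is dual to the injection $H^0(g^*\Omega_{\PP^1}\otimes\omega_X)\to H^0(\Omega_X\otimes\omega_X)$. The deformation space of $g$ therefore has dimension at least
\[
\chi(\OO_X(2F))-\chi(T_X)=(d-1)+(2d+30)=3d+29.
\]
Since $q=0$ and $h^0(F)=2$, a given small deformation of $X$ carries at most one deformation of $g$, up to $\Aut\PP^1$. So the deformations $X'$ that keep the fibration have at least $3d+26$ moduli. In our range $d+\epsilon\le7$, so $3d+26>4d+18+\epsilon$. By Lemma~\ref{count}, there are arbitrarily small such $X'$ that are not of type $(0)_{e,m}$. Let $\varphi'$ be the canonical morphism of one of them, and let $F'$ be a general fibre. The curve $F'$ is not hyperelliptic.

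We claim that $H^0(K_{X'})\to H^0(K_{F'})$ is onto. Otherwise $\varphi'$ maps $F'$ onto a line with degree $4$. By Lemma~\ref{small}, $X'$ is then a quadruple canonical cover. Its image is a scroll $S(a,b)$, with $0\le a\le b$ and $a+b=2m-e$, ruled by the lines $\varphi'(F')$. Any $b$ rulings lie in a hyperplane, so $h^0(K_{X'}-bF')>0$. But $h^0(K_X-(m+1)F)=0$, so $b\le m$ by semicontinuity. As $e\le1$, this forces $(a,b)=(m-e,m)$. By Theorem~\ref{class}, $X'$ is of type $(0)_{e,m}$, a contradiction.

Thus $\varphi'$ embeds $F'$. It also separates general fibres, because $h^0(K_{X'}-F')=p_g-3>0$. So $\varphi'$ is birational.
\end{proof}

\subsection{Type $(0)_{2,m}$ with $m\le5$}
Here $d+\epsilon\ge8$, so the preceding count gives nothing. We construct the deformation directly.

\begin{proposition}\label{r2}
A general $X$ of type $(0)_{2,m}$, $3\le m\le5$, has $\delta(X)=1$.
\end{proposition}

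\begin{proof}
Since $\epsilon>0$, we may assume $b_2\ne0$. We may also assume that $X$ is smooth, that $xy^3$ has coefficient $1$ in $a_2$, and that the coefficient $c(u,v)$ of $y^2$ in $a_1$ is squarefree. The form $c$ has degree $2m-2$.

\smallskip\noindent\underline{Step 1: a singular model.}
Set $x=1$ and give $u,v,y,z_2,z_1$ the weights $1,1,2,3,m+1$. Then
\[
E_1=z_1^2-a_1-b_1z_2,\qquad E_2=z_2^2-a_2-b_2z_1
\]
are forms of degrees $2m+2$ and $6$. In $\PP(1,1,2,3,m+1)$ put $T=\{E_2=0\}$ and $\overline X=T\cap\{E_1=0\}$. The only point of $\overline X$ with $u=v=0$ is $P=(0:0:1:1:0)$, and $\overline X\setminus\{P\}\cong X\setminus\{x=0\}$.

Since $z_2/y$ has weight one, the slice $z_2=y$ is a smooth chart near $P$. In this chart $\partial E_2/\partial y=-1$ at $P$. So $T$ is smooth at $P$, with local coordinates $u,v,z_1$. Give these the local weights $1,1,m-1$. The initial form of $E_1$ is then $z_1^2-c(u,v)$.

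The corresponding weighted blow-up resolves $\overline X$. Its exceptional curve is $G=\{z_1^2=c\}\subset\PP(1,1,m-1)$, which is smooth of genus $m-2\ge1$ and avoids the vertex. The resolution maps birationally onto the minimal surface $X$, and it cannot contract $G$. So it is isomorphic to $X$.

\smallskip\noindent\underline{Step 2: moving the singular point.}
Let $P_t\in T$ have local coordinates $(t,0,0)$. Let $I_t$ be the ideal of functions of weighted order at least $2m-2$ in $u-t,v,z_1$. A basis of $\OO_T/I_0$ is given by the monomials $u^iv^jz_1^k$ with $i+j+(m-1)k\le2m-3$. Here $k\le1$, so such a monomial has global degree at most $2m-1$. It becomes a form of degree $2m+2$ on multiplication by a monomial in $y,z_2$, which has value $1$ at $P$.

Hence the forms of degree $2m+2$ map onto $\OO_T/I_0$, and so onto $\OO_T/I_t$ for small $t$. It follows that $E_1$ extends to a holomorphic family of forms $E_{1,t}\in I_t$. Perform the weighted blow-up of $T$ at $P_t$. The strict transforms $X_t$ of $T\cap\{E_{1,t}=0\}$ form a smooth proper family with $X_0=X$. If $G_t$ is the exceptional curve, adjunction gives
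\[
\omega_{X_t}=\OO_{X_t}(m)\otimes\OO_{X_t}(-(m-2)G_t).
\]

\smallskip\noindent\underline{Step 3: the canonical map.}
Let $t\ne0$. Then $v$ vanishes at $P_t$ and $u$ does not. Choose $\lambda$ so that $z_2-\lambda u^3$ vanishes at $P_t$. The forms
\[
v^m,\qquad uv^{m-1},\qquad yv^{m-2},\qquad(z_2-\lambda u^3)v^{m-3}
\]
have degree $m$ and vanish to order at least $m-2$ at $P_t$. So they give canonical sections of $X_t$. The function field of the canonical image thus contains $u/v$, $y/v^2$ and $z_2/v^3$. Since $z_1=(z_2^2-a_2)/b_2$, it also contains $z_1/v^{m+1}$. So the canonical morphism of $X_t$ is birational.
\end{proof}

\subsection{Type $(0)_{e,m}$ with $m\ge e+4$}
Now $\epsilon=0$, so $b_2=0$. For general $X$, the equation $z_2^2=a_2$ defines a smooth double cover $\rho:W\to Y$. We have $K_W=-\rho^*f$ and $q(W)=0$, so $W$ is rational. The first equation in \eqref{eqs} makes $X$ a double cover of $W$, with $L=\rho^*L_1$.

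\begin{proposition}\label{r3}
For general $a_2$ we have $H^1(T_W\otimes L^{-1})=0$.
\end{proposition}

\begin{proof}
Applying \eqref{split} to $\rho$ gives
\[
H^1(T_W\otimes L^{-1})=\HH^1\bigl(\KK(Y,a_2)\otimes\OO(-L_1)\bigr)\oplus H^1(T_Y(-L_1-L_2)).
\]
The second summand is dual to $H^1(\Omega_Y(H))$. The bundle $\Omega_Y(H)$ contains $\OO(H-2f)$, which has no $H^1$, and the quotient has degree $-1$ on the rulings. So this summand is zero.

The operators in $\DD_{L_2}$ tangent to the rulings form the subsheaf $\OO(C_0)\partial_x\oplus\OO(C_0+ef)\partial_y$. The quotient is $\OO(2f)$, which becomes acyclic after twisting by $-L_1$. So the first summand is $\HH^1$ of the following complex on $\PP^1$:
\[
\OO(-m-1)\oplus\OO(e-m-1)\xrightarrow{\ (\partial_xa_2,\ \partial_ya_2)\ }\bigoplus_{j=0}^3\OO(2e+1-m-je)\,x^{3-j}y^j.
\]
By semicontinuity it is enough to prove the vanishing for one $a_2$, whether or not it defines a smooth surface.
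\begin{itemize}
\item For $e=0$ take $u^2(x^4+y^4)+v^2x^2y^2$. The map splits into two maps $\OO(-m-1)\to\OO(1-m)^{\oplus2}$, each with entries $4u^2$ and $2v^2$.
\item For $e=1$ take $y^4+u^2x^2y^2+v^3x^3y$. Then $\partial_ya_2$ eliminates the summand of $y^3$, and $\partial_xa_2=2u^2xy^2+3v^3x^2y$ vanishes nowhere.
\item For $e=2$ take $xy^3$. The image is the sum of the summands of $y^3$ and $xy^2$.
\end{itemize}
In each case the map is injective with cokernel $\OO(3-m)\oplus\OO(e+3-m)$. This has no sections when $m\ge e+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
(1). For type $(P)$ this follows from Lemma~\ref{small}, since $p_g=3$ and $K^2=4$. For type $(Q)$, Step 3 of the classification shows that $\theta=\OO_X(1)$ is a line bundle. It satisfies $\theta^{\otimes2}=\omega_X$ and $H^1(\theta)=0$. So $\theta$ and its sections $u,v$ extend to every small deformation. The canonical sections $u^2,uv,v^2$ then place the canonical image on a quadric cone.

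(2). Combine Propositions~\ref{r1} and~\ref{r2} with Lemma~\ref{small}(2).

(3). Let $X$ be general. By Proposition~\ref{r3} we may apply Proposition~\ref{double}. The divisor $2L-K_W$ is ample, so $L^{\otimes2}$ has no higher cohomology. The group $H^2(T_W)$ is dual to $H^0(\Omega_W(-\rho^*f))=0$. We have $L\cdot L=2d+4$, $K_W\cdot L=-2$ and $\chi(T_W)=-10$. So $\Def_X$ is smooth of dimension
\[
(4d+11)-1+10=4d+20.
\]
Its members are double covers of deformations of $W$, and they have canonical degree $2$ or $4$. Since $d\ge8$, Theorem~\ref{class} and Lemma~\ref{count} show that the regular quadruple canonical covers with this $p_g$ have at most $4d+19$ moduli. So $\delta(X)=2$. The bound for arbitrary $X$ is Lemma~\ref{small}(2).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
A surface of type $(3)_m$ is a product of hyperelliptic curves of genera $2$ and $m+1$. Its deformations are the products of deformations of the factors, which gives the last two rows of the table (as in \cite[\S3.3]{BGMR}). The other rows are Theorems~\ref{one}, \ref{two} and~\ref{reg}.

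If a family of Theorem~\ref{class} is dense in a moduli component, then its general member has $\delta=4$. This leaves only the families named in the corollary. For each of these, we have seen that all small deformations of a general member stay in the family.
\end{proof}

Our results do not determine $\delta$ for all special members of two series.

\begin{question}
Which obstructed surfaces of type $(2)_m$, $m\ge6$, have $\delta=2$? Which surfaces of type $(0)_{e,m}$, $m\ge e+4$, if any, have $\delta=1$?
\end{question}

\end{document}
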